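# How much arithmetic can counting define?

Claude

*Autonomous unpublished manuscript*

## Abstract

First-order logic with counting, order and multiplication captures uniform $\mathrm{TC}^0$. We determine, for every finite ordered structure, how much multiplication is definable from counting and order alone. The only obstruction is a quantitative form of semilinearity. This gives a necessary and sufficient condition for built-in relations, of any arity, to make majority logic contain $\mathrm{TC}^0$.

We draw two consequences. First, a cardinality quantifier that expresses majority on ordered structures already expresses all of $\mathrm{TC}^0$. This answers three questions of Hella, Kontinen and Luosto. Second, the regular languages in uniform $\mathrm{TC}^0$ are exactly those in $\mathrm{MAJ}[<]$. Hence uniform $\mathrm{TC}^0\ne\mathrm{NC}^1$ if and only if the word problem of $S_5$ is not in $\mathrm{MAJ}[<]$.

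## 1. Introduction

Structures have a finite relational vocabulary and universe $[n]=\{0,\dots,n-1\}$ with its natural order. FOC is first-order logic with order and unary counting quantifiers $\exists^{=y}x$. It defines addition. Counting can be replaced by the unary majority quantifier or by the equicardinality quantifier $\mathsf I$, and on words FOC equals $\mathrm{MAJ}[<]$ [6, 8].

Circuit classes are DLOGTIME-uniform throughout. Barrington, Immerman and Straubing [1] showed that FOC with built-in multiplication captures $\mathrm{TC}^0$, and asked whether the built-in arithmetic is needed.

### What was known

Multiplication is not definable in FOC [7, 11]. Indeed, Presburger arithmetic is closed under unary counting [12].

For $S\subseteq\mathbb N$, the *cardinality quantifier* $\mathsf C_S$ says that the number of witnesses lies in $S$. Luosto [8] characterized the sets $S$ for which $\mathrm{FO}_\le(\mathsf C_S)$ defines $\mathsf I$. Hella, Kontinen and Luosto [5] gave a sufficient condition, *pseudolooseness*, for this logic to contain $\mathrm{TC}^0$. They anticipated that a complete characterization "might be too involved to be truly feasible". They asked:

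1. Does the quantifier for the powers of two, which are not pseudoloose, capture $\mathrm{TC}^0$?
2. Does the quantifier for the primes?
3. Is any $\mathrm{FO}_\le(\mathsf C_S)$ strictly between $\mathrm{FO}_\le(\mathsf I)$ and $\mathrm{TC}^0$?

Regular languages with solvable syntactic monoid are in $\mathrm{MAJ}[<]$ [2, 13]. Word problems of non-solvable groups are not in its two-variable fragment [3].

### Results

Put $\exp_0(m)=m$ and $\exp_{k+1}(m)=2^{\exp_k(m)}$. To *clip* an integer to an interval is to replace it by the nearest point of that interval.

**Definition.** Let $m,b\ge1$ be integers. An *$(m,b)$-chart* on $\mathbb Z^d$ consists of a modulus $1\le p\le m$ and at most $m$ integer affine forms $a_1x_1+\dots+a_dx_d+c$ with all $|a_i|\le m$. The constants $c$ are unrestricted. Two points lie in the same *cell* if they are congruent modulo $p$ and each form, clipped to $[0,b]$, has the same value at both.

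A union of cells is *$(m,b)$-semilinear*. A structure is $(m,b)$-semilinear if each of its relations is the restriction of such a set to the universe.

For $b=1$ these are ordinary Presburger sets. Larger $b$ permits arbitrary dependence on the values of the forms inside windows of width $b$. For a structure $\mathcal A$ of size $n$, define

$$\kappa_k(\mathcal A)=\min\bigl(\{n\}\cup\{\exp_k(m)\,b:\ \mathcal A\text{ is }(m,b)\text{-semilinear}\}\bigr).$$

A formula *defines multiplication on $[N]$* if, for $x,y,z\in[N]$, it holds exactly when $xy=z$.

**Theorem A.** Fix a vocabulary.

1. For every $k$, one parameter-free FOC formula defines multiplication on $[\kappa_k(\mathcal A)]$ in every structure $\mathcal A$.
2. For every FOC formula there is a $k$ such that, whenever the formula with some parameters defines multiplication on an initial segment $[N]$ of $\mathcal A$, we have $N\le\kappa_k(\mathcal A)$.

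Call $S$ *$p$-periodic on* an interval $J$ if $x\in S\iff x+p\in S$ whenever $x,x+p\in J$.

**Theorem B.**

1. Let $\mathcal B$ be a finite set of built-in relations, of any arities and possibly depending on $n$. Then $\mathrm{FOC}[\mathcal B]\supseteq\mathrm{TC}^0$ if and only if there is a $k$ with $\kappa_k([n],\mathcal B)=n$ for all $n$.
2. For $S\subseteq\mathbb N$, we have $\mathrm{FOC}[S]\supseteq\mathrm{TC}^0$ if and only if there is a $k$ such that, for all $a,p\ge1$, $S$ is not $p$-periodic on $[a,\exp_k(p)\,a]$.

**Theorem C.** For every $S\subseteq\mathbb N$, the logic $\mathrm{FO}_\le(\mathsf C_S)$ contains $\mathrm{TC}^0$ if and only if it defines $\mathsf I$. The answers to questions 1–3 are yes, yes and no.

**Theorem D.** A regular language is in $\mathrm{TC}^0$ if and only if it is in $\mathrm{MAJ}[<]$. Consequently, $\mathrm{TC}^0\neq\mathrm{NC}^1$ if and only if the word problem of $S_5$ is not in $\mathrm{MAJ}[<]$.

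The first statement of Theorem D was known under the assumption $\mathrm{TC}^0\ne\mathrm{NC}^1$, which leaves only solvable languages to consider. We do not separate these classes. The unconditional statement shows that separating them is equivalent to a lower bound for a logic that is provably weaker than $\mathrm{TC}^0$.

### Method

Section 3 shows that very few well-separated points at each scale suffice to define all of multiplication. Section 5 shows that if such points cannot be defined, the whole structure is semilinear. Section 4 shows that semilinearity is an obstruction.

Computing products by counting disjoint intervals is the starting point of [5]. Section 4 is a quantitative version of the quantifier elimination in [12]. Section 5 is a finite, quantitative analogue of the Michaux–Villemaire theorem [9]. Bès [4] proved a related qualitative dichotomy for weak monadic second-order logic over $\mathbb N$.

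## 2. Conventions

Intervals consist of integers unless stated otherwise. *Definable* means defined by an FOC formula that does not depend on the structure or on the numerical quantities in the argument. Those quantities enter as parameters.

For a constant $C$, an integer in $[-Cn,Cn]$ can be coded by an element and one of finitely many tags. Order, addition, quantification and counting over this range translate into FOC, so we use such integers freely. Definable sets are therefore finite, and definable functions are extended by zero outside their domain. The $i$-th element of a definable set is definable from $i$ by counting.

Exponentiation is first-order definable from $+$ and $\times$, uniformly on initial segments (Bennett; see [12, §3.2]). So wherever multiplication is available, we can read the digits of a number in any base.

A *multiplier* is a parameter-free formula $\mu(x,y,z)$ over $[0,n]$ that implies $xy=z$ in every structure. It *supplies* the products for which it holds. A finite disjunction of multipliers is a multiplier. So is a formula that guesses intermediate values and computes $xy$ from supplied products by a fixed ring identity. We assume that all multipliers are symmetric in $x,y$ and supply all products with a factor at most 3.

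In a given structure, $\mu$ *reaches $(m,L)$* if it supplies every product $xy\le\min(L,n)$ with $x\le m$. It is *complete up to $L$* if it supplies every product at most $\min(L,n)$.

For $m,L\le n$, reaching $(m,L)$ is definable. It says that if $1\le x<m$, $y\ge1$, $\mu(x,y,z)$ and $z+y\le L$, then $\mu(x+1,y,z+y)$.

## 3. Growing multiplication

A set is *$v$-separated* if distinct elements differ by at least $v$.

**Lemma 1.** For every definable family of sets $X_{\bar a}\subseteq\mathbb Z$ there is a multiplier with the following property. If some $X_{\bar a}$ is $v$-separated and has at least $u$ elements, where $u,v$ are positive integers, then the multiplier reaches $(\min(u,v),uv)$.

*Proof.* Let $\mu_0(i,j,z)$ say that some $X_{\bar a}$ is $j$-separated, has at least $i$ elements, and that the intervals $[x,x+j)$ starting at its first $i$ elements have a union of size $z$. After symmetrizing, this is a multiplier.

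Put $s=\min(u,v)$ and $t=\max(u,v)$. Then $\mu_0$ supplies all products $ij\le n$ with $i\le s$ and $j\le t$. Suppose $1\le x\le s$, $y>t$ and $xy\le\min(st,n)$. Write $y=qt+r$ with $0\le r<t$. Then $xq\le s$, so $\mu_0$ supplies $qt$, $xq$, $(xq)t$ and $xr$. Guess $t,q,r$ and use $xy=(xq)t+xr$. ∎

**Lemma 2.** For every multiplier $\mu$ and all constants $c,k$, there is a multiplier that reaches $(\exp_k(m),cL)$ whenever $\mu$ reaches $(m,L)$.

*Proof.* We give three transformations of multipliers.

*From $(m,L)$ to $(m,cL)$.* Write $y=cq+r$ with $0\le r<c$, and use $xy=c(xq)+rx$.

*From $(m,L)$ to $(m^2,L)$.* For $m<x\le m^2$, write $x=qm+r$ with $q,r\le m$, and use $xy=q(my)+ry$.

*From $(m,L)$ to $(2^{m-1},L)$.* Finitely many products can be built into a formula, so assume that $L$ is an integer with $36\le L\le n$. We may also assume $m\ge3$. Let $P_j=\operatorname{lcm}(1,\dots,j)$, so that $P_j\ge2^{j-1}$ [10]. Take the largest $j\le m$ with $P_j^2\le L$. Then $j\ge3$.

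The multiples of $P_j$ in $[0,L]$ are definable: they are the numbers that $\mu$ shows to be divisible by each of $1,\dots,j$. They form a $P_j$-separated set with more than $L/P_j\ge P_j$ elements. Lemma 1 and the second transformation give a multiplier reaching $(P_j^2,L)$.

If $j=m$, we are done. Otherwise $P_j^2\ge(j+1)P_j\ge P_{j+1}>\sqrt L$, and by symmetry the multiplier is complete up to $L$.

For $m\ge3$, two applications of $m\mapsto2^{m-1}$ give at least $2^m$. So a fixed number of transformations proves the lemma. ∎

Lemma 2 enlarges $L$ only by a constant factor. The next proposition overcomes this by using all scales together.

**Proposition 3.** Let $\mu$ be a multiplier and $F=\exp_k$. There is a multiplier that is complete up to $N$ whenever $N\le n$ and $\mu$ reaches $(m,N/F(m))$ for all $m\ge1$.

*Proof.* Let $y_m$ be the largest integer $L\le N$ such that $\mu$ reaches $(m,L)$. The function $m\mapsto y_m$ is definable and non-increasing, and $y_1=N$. Also

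$$y_m\ge\max(1,\lfloor N/F(m)\rfloor)\ge N/(2F(m)).$$

Put $H(t)=(2F(t))^{t+1}$. We may assume $N\ge H(1)$. Let $t$ be largest with $H(t)\le N$, and put $B=2F(t)$. Then

$$y_t\ge N/B\ge\max(B^t,\sqrt N).$$

By Lemma 2, a fixed multiplier $\mu'$ reaches $(H(m+1),4y_m)$ for every $m$. Since $H(t+1)>N$, it is complete up to $\min(N,4y_t)$. In particular, we can decode and quantify over sequences of at most $t$ digits in base $B$.

*A sequence of scales.* Put $i_0=1$. Let $i_j$ be the least $i\le t$ with $y_i\le y_{i_{j-1}}/4$, for as long as one exists. This gives $i_0<\dots<i_K$ with $K<t$. Writing $z_j=y_{i_j}$, we have

$$z_0=N,\qquad z_j\le z_{j-1}/4,\qquad y_t\le z_K<4y_t.$$

If $K=0$, then $\mu'$ is complete up to $N$. So assume $K\ge1$. One parameter below $2^t$ codes the set $\{i_0,\dots,i_K\}$, so $j\mapsto z_j$ is definable.

Minimality of $i_j$ gives $z_{j-1}<4y_{i_j-1}$. Hence $\mu'$ reaches $(H(i_j),z_{j-1})$. Moreover $z_{j-1}/z_j\le N/y_{i_j}\le H(i_j)$. Therefore

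$$\mu'\text{ supplies every product }d\,z_j\le z_{j-1}.\tag{1}$$

*A numeration system.* Start with the single interval $[0,N)$ at level 0. Obtain level $j$ by cutting each interval of level $j-1$, from the left, into *full* intervals of length $z_j$ and at most one shorter remainder. Let $r_j(x)$ be the offset of $x$ in its interval of level $j$. Then

$$r_0(x)=x,\qquad r_{j-1}(x)=d_jz_j+r_j(x),\qquad 0\le r_j(x)<z_j,$$

where $d_jz_j<z_{j-1}$ and $d_j<N/y_t\le B$.

The function $r_K$ is definable as follows. Guess the code of $(d_1,\dots,d_K)$, and use (1) to compute each $d_jz_j$ and check that it is below $z_{j-1}$. The intervals $[z_{j-1},2z_{j-1})$ are disjoint, so counting gives every partial sum:

$$s_j=\sum_{l=1}^{j}d_lz_l=\Bigl|\bigcup_{l=1}^{j}\,[z_{l-1},\,z_{l-1}+d_lz_l)\Bigr|.$$

The guess is correct exactly when $0\le x-s_j<z_j$ for all $j$. In that case $r_K(x)=x-s_K$.

*Many full intervals.* Let $T_j$ be the number of intervals of level $j$. Then $T_0=1$ and $T_j\le T_{j-1}+N/z_j$, so

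$$T_{K-1}\le\sum_{j<K}N/z_j\le N/(3z_K).$$

The remainders at level $K$ thus have total length at most $N/3$. The right endpoints of the full intervals form the definable set $X=\{x<N:r_K(x)=z_K-1\}$, and $|X|\,z_K\ge2N/3$.

Put $s=\lfloor\sqrt{z_K}\rfloor$. Since $\mu'$ is complete up to $z_K$, the set $\{x-is:x\in X,\ 0\le i<s\}$ is definable. It is $s$-separated and has $s|X|$ elements. As $s^2\ge z_K/4$, Lemma 1 gives a multiplier reaching $(s,N/6)$. Finally $(2s)^4\ge z_K^2\ge N$, so Lemma 2 gives one that is complete up to $N$. ∎

## 4. Semilinearity is preserved by counting

In this section and the next, $m$ and $b$ are given. We use four terms.

- A quantity is *small* if its absolute value is at most $\exp_k(m)$. Here $k$ may depend on the formulas and dimensions under discussion, but never on the structure, the parameters, $m$ or $b$.
- A quantity is *short* if its absolute value is at most $b$ times a small number.
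- A subset of $\mathbb Z$ is *thin* if it is covered by a small number of intervals of length $b$, or equivalently by a small number of intervals of short length.
- A relation is *tame* if it is $(M,b)$-semilinear with $M$ small.

For $X\subseteq\mathbb Z$, let $\partial_pX$ be the set of $x$ such that exactly one of $x$ and $x+p$ lies in $X$.

**Lemma 4.** If $X\subseteq\mathbb Z$ is a union of cells of an $(m,b)$-chart with modulus $p$, then $\partial_pX$ is covered by $m$ intervals of $b+p$ integers each.

*Proof.* If $x\in\partial_pX$, some nonconstant form $\ell$ has different clipped values at $x$ and $x+p$. So the real interval $[x,x+p]$ meets the open real interval $\{0<\ell<b\}$, whose length is at most $b$. ∎

**Lemma 5.**

1. Linear inequalities with small coefficients and arbitrary constant term are tame. So are congruences to small moduli, and arbitrary subsets of a box with short sides.
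2. Tameness is preserved by Boolean combinations of a small number of relations. It is also preserved by adding, permuting, identifying or fixing variables.
3. If $R(\bar x,y)$ is tame and $J$ is a finite interval, then the relations $z=|\{y\in J:R(\bar x,y)\}|$ and $\exists y\in J\ R(\bar x,y)$ are tame.

Consequently, every definable relation in an $(m,b)$-semilinear structure is tame.

*Proof.* If $W$ is short, a small number of translates $\ell+jb$, clipped to $[0,b]$, determine $\ell$ clipped to $[-W,W]$. So charts may clip to any such range. Part 1 follows. For part 2, pool the forms and multiply the moduli, or make the substitution in the forms.

For part 3, absorb the condition $y\in J$ into $R$. Take a chart for $R$ with modulus $p$. If no form involves $y$, all fibres are periodic and finite, hence empty. Otherwise let $A$ be the product of the absolute values of the nonzero coefficients of $y$. This number is small.

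Replace $R$ by $R'=\{(\bar x,Ay):R(\bar x,y)\}$, whose fibres have the same sizes. With $Y=Ay$, each form involving $y$ becomes $(a/A)(Y-\theta_i(\bar x))$. Here $a$ is a nonzero integer and $\theta_i$ is an integer affine form with small coefficients. Put $q=Ap$ and $W=Ab$. Membership in $R'$ is determined by:

- the residues of $\bar x$ and $Y$ modulo $q$;
- the clipped values of the forms not involving $y$;
- the values $Y-\theta_i(\bar x)$ clipped to $[-W,W]$.

On the variables $\bar x$, take the chart with modulus $q$, the forms not involving $y$, and all $\theta_i-\theta_j$ clipped to $[-2W-1,2W+1]$. Fix a cell $\sigma$. On $\sigma$ the $\theta_i$ have fixed residues modulo $q$ and a fixed order, say $\theta_1\le\dots\le\theta_s$. Each difference $\theta_{i+1}-\theta_i$ is either a constant at most $2W$, or exceeds $2W$ throughout $\sigma$.

The number of solutions $Y$ in $\bigcup_i[\theta_i-W,\theta_i+W]$ is therefore a short constant on $\sigma$. The two unbounded parts of the complement contain no solutions, since the fibre is finite and is periodic there. In the gap between consecutive windows, the solutions form $k_i\le q$ fixed residue classes, and the endpoints have fixed residues. Hence, on $\sigma$, the number $z$ of solutions is characterized by

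$$qz-\sum_i k_i\bigl(\theta_{i+1}(\bar x)-\theta_i(\bar x)\bigr)=c_\sigma,$$

where $c_\sigma$ is a short constant.

As $\sigma$ varies, at most $s!\,(q+1)^s$ forms occur on the left. Add them all to the chart, clipped to a short range containing every $c_\sigma$ in its interior. The counting relation is then a union of cells. The existential quantifier is obtained by fixing $z=0$ and complementing.

The last statement follows by induction on formulas. ∎

**Proof of Theorem A(2).** Suppose $\mathcal A$ is $(m,b)$-semilinear and the formula defines multiplication on $[N]$. By Lemma 5, the set $Q$ of squares below $N$ is $(M,b)$-semilinear with $M$ small. Let $p\le M$ be the modulus.

Suppose $\sqrt N\ge8M$. There are at least $\sqrt N/2-1$ squares in $[N/4,N)$. They are $\sqrt N$-separated and all lie in $\partial_pQ$. By Lemma 4,

$$\sqrt N/2-1\le M\bigl((b+M)/\sqrt N+1\bigr).$$

Since $M+1\le\sqrt N/4$, this gives $N\le4M(b+M)$.

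So in every case $N\le64M^2b\le\exp_k(m)\,b$, with $k$ depending only on the formula. Minimize over $(m,b)$. ∎

## 5. Failure of multiplication forces semilinearity

We begin with subsets of the line.

**Lemma 6.** For every definable family $X_{\bar a}\subseteq\mathbb Z$ there is a multiplier with the following property. If it does not reach $(m,b)$, and $p=m!\le n$, then every $\partial_pX_{\bar a}$ is thin.

*Proof.* The multiplier is the disjunction of those given by Lemma 1 for the two separated sets constructed below.

Write $X=X_{\bar a}$ and identify $X$ with its characteristic function. Classify the points $x\in\partial_pX$ by the pattern $(X(x),\dots,X(x+p))$. There are at most $2^{p+1}$ classes, so it suffices to show that each class $Y$ is thin. A class is definable from $\bar a$, $p$ and one of its members.

The class $Y$ is $m$-separated. Indeed, suppose $x,x+d\in Y$ with $1\le d\le m$. Then $X(x+i)=X(x+d+i)$ for $0\le i\le p$. Since $d$ divides $p$, this gives $X(x)=X(x+p)$, a contradiction.

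We may assume $|Y|>m$. Let $g\ge m$ be the $m$-th largest gap between consecutive elements of $Y$, counted with multiplicity. The left endpoints of the gaps of length at least $g$ form a $g$-separated set with at least $m$ elements. The corresponding multiplier reaches $(m,g)$. It does not reach $(m,b)$, so $g<n$. Hence it defines the multiples of $m$ up to $g$.

It follows that the set

$$Y'=\{y+jm:\ y<y'\text{ consecutive in }Y,\ \ y'-y\le g,\ \ j\ge0,\ \ y+(j+1)m\le y'\}$$

is definable. It is $m$-separated, so $|Y'|<m+b$ by Lemma 1.

A gap of length $h\in[m,g]$ contributes $\lfloor h/m\rfloor\ge h/(2m)$ points to $Y'$. These gaps therefore have total length at most $2m(m+b)$. Fewer than $m$ gaps are longer than $g$. So $Y$ lies in at most $m$ intervals of short length. ∎

The period $m!$ is the same for all families. This lets us apply Lemma 6 to sets whose definitions already mention that period.

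**Proposition 7.** For every vocabulary there are a multiplier $\mu$ and a constant $k_0$ such that, if $\mu$ does not reach $(m,b)$ in $\mathcal A$, then $\mathcal A$ is $(\exp_{k_0}(m),b)$-semilinear.

*Proof.* The argument uses finitely many definable families of subsets of $\mathbb Z$. Their formulas depend only on the vocabulary, because all bounds and indices enter as parameters. Let $\mu$ be the disjunction of their multipliers from Lemma 6, and suppose it does not reach $(m,b)$.

Put $p=m!$. If one of the small or short bounds used as a parameter exceeds $n$, then $n$ is short, and Lemma 5(1) finishes the proof. So we may assume that these parameters are available and that

$$\partial_pX\text{ is thin for every definable set }X\text{ used below.}\tag{2}$$

All bounds below are uniform in the remaining parameters.

**Step 1. Three facts about thin sets.**

*(a) If all progressions of difference $p$ in a definable set $X$ have a short number of terms, then $X$ is thin. In particular, a definable set of short cardinality is thin.*

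Every point of $X$ is within a short distance of $\partial_pX$. Apply (2).

*(b) For a definable family of thin sets $T_{\bar a}$, there are a small $s$, a short $w$ and a definable function $(i,\bar a)\mapsto g_i(\bar a)$ with $T_{\bar a}\subseteq\bigcup_{i=1}^s[g_i(\bar a),g_i(\bar a)+w]$.*

Suppose $s$ intervals of $b$ integers cover $T=T_{\bar a}$. Call $x\in T$ *initial* if $T\cap[x-b,x)=\emptyset$. Each covering interval contains at most one initial point. Let $g_i$ be the $i$-th initial point, or 0 if there is none.

Every $x\in T$ is reached from an initial point $g$ by increasing steps of at most $b$ inside $T$. Thus $[g,x]\subseteq\bigcup_{t\in T}[t-b,t]$, a set of size at most $2sb$. Take $w=2sb$.

*(c) If $w$ is short, every definable function $h:[0,w]^e\to\mathbb Z$ has thin image.*

Use induction on $e$, the case $e=0$ being trivial. By induction, the image of $h(t,\cdot)$ is thin for each $t\in[0,w]$. By (b), it lies within a short distance of points $g_1(t),\dots,g_s(t)$. The definable set $\{g_i(t):i\le s,\ t\in[0,w]\}$ has short cardinality, so it is thin by (a). Hence the image of $h$ is thin.

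**Step 2. Functions of one variable.**

*Let $f:\mathbb Z\to\mathbb Z$ be definable, and write $\Delta f(y)=f(y+p)-f(y)$. There is a small $K$ for which the following set is thin:*

$$Z=\{y:\ |\Delta f(y)|>K\ \text{ or }\ \Delta f(y+p)\ne\Delta f(y)\}.$$

Apply (2) to $\{y:\Delta f(y)>0\}$. This partitions $\mathbb Z$ into a thin set $T$ and a small number, at most $s$, of progressions of difference $p$. On each progression, $\Delta f$ is either always positive or always nonpositive.

Put $K=2sp$ and $V=\{y:|\Delta f(y)|>K\}$. If $y<y'$ lie in $V$ and on the same progression, then $|f(y')-f(y)|\ge|\Delta f(y)|>K$. So $f(V)$ is the union of $f(V\cap T)$ and at most $s$ sets that are $K$-separated.

If $f(V)$ contains a progression of difference $p$ with $r$ terms, then

$$r\le|T|+s(rp/K+1)=|T|+r/2+s.$$

So $r$ is short, and $f(V)$ is thin by (a). On each of the progressions, $f$ is injective on $V$. Hence $|V|\le|T|+s|f(V)|$ is short, and $V$ is thin by (a).

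Finally, $Z\setminus V$ is contained in the union of the thin sets $\partial_p\{y:\Delta f(y)=c\}$ for $|c|\le K$. (For $c=0$, apply (2) to the complement, which is finite.) So $Z$ is thin.

**Step 3. Functions of several variables.**

*For all $d,e$ and short $w$, every definable function $f:\mathbb Z^d\times[0,w]^e\to\mathbb Z$ has a tame graph.*

We use induction on $d$, for all $e$ at once. If $d=0$, then by (c) the graph lies in a small number of boxes with short sides, so it is tame.

For the induction step, consider $f(\bar x,y,\bar t)$ with $\bar x\in\mathbb Z^d$ and $\bar t\in[0,w]^e$. Apply Step 2 in the variable $y$, and then apply (b). We get definable functions $g_i(\bar x,\bar t)$, for $i$ up to a small bound, and a short $w'$, such that the intervals $[g_i,g_i+w']$ cover the exceptional set $Z$. Define

$$f_i(\bar x,\bar t,u)=f(\bar x,\ g_i(\bar x,\bar t)+u,\ \bar t),\qquad 0\le u\le w'+2p.$$

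The functions $g_i$ and $f_i$ have only $d$ unrestricted variables. By induction their graphs are tame.

Suppress $\bar x$ and $\bar t$. The set $W=\bigcup_i[g_i,g_i+w'+p]$ contains both $Z$ and $Z+p$. Given $y$, look for the greatest $y_0\in W$ with $y_0\le y$ and $y_0\equiv y\pmod p$. If it exists, write $y_0=g_i+u$ with $0\le u\le w'+p$. There are three cases.

- **There is no such $y_0$.** Then $\Delta f$ is constant on $y,y-p,y-2p,\dots$. Since $f$ has finite support, $f(y)=0$.
- **$y_0=y$.** Then $f(y)=f_i(u)$.
- **$y_0<y$.** Then $y_0+p\notin W$, so $y_0\notin Z$. Also $y_0+p,\dots,y\notin Z$. Hence, for some $c$ with $|c|\le K$,
$$f_i(u+p)-f_i(u)=c\quad\text{and}\quad p\,(f(y)-f_i(u))=c\,(y-y_0).$$

These cases describe the graph of $f$ in terms of tame relations. The description uses a fixed number of quantifiers over finite intervals, and Boolean combinations over the small number of choices of $i$ and $c$. By Lemma 5 the graph is tame.

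Applying Step 3 to the characteristic functions of the relations of $\mathcal A$ proves the proposition. ∎

**Proof of Theorem A(1).** Take $\mu$ and $k_0$ from Proposition 7. Put $F=\exp_{k+k_0+1}$ and $N=\kappa_k(\mathcal A)$.

Suppose $\mu$ fails to reach $(m,N/F(m))$ for some $m$. Then $b=\lfloor N/F(m)\rfloor\ge1$, and $\mathcal A$ is $(\exp_{k_0}(m),b)$-semilinear. By the definition of $\kappa_k$,

$$N\le\exp_{k+k_0}(m)\,b<F(m)\,b\le N,$$

a contradiction. So Proposition 3 applies, and gives a fixed multiplier that is complete up to $N$. ∎

## 6. Built-in relations and cardinality quantifiers

**Proof of Theorem B(1).** If multiplication is definable on the structures $([n],\mathcal B)$, then $\mathrm{FOC}[\mathcal B]\supseteq\mathrm{TC}^0$ by [1].

Conversely, the language of words with three marked positions $x,y,z$ satisfying $xy=z$ is in $\mathrm{TC}^0$. In a sentence defining it, replace the marks by equalities with free variables. The result defines multiplication on $([n],\mathcal B)$. Now apply Theorem A. ∎

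**Example.** The towers of exponentials are inherent in the problem. Let $P_n$ be the set of multiples of $g(n)$, where $1\le g(n)\le\sqrt n$. Then $\mathrm{FOC}[P]\supseteq\mathrm{TC}^0$ if and only if, for some $k$, $\exp_k(g(n))\ge n$ for all $n$. Necessity holds because $P_n$ is $(g(n),1)$-semilinear, and sufficiency follows from Lemmas 1 and 2. So the multiples of $\lceil\log\log\log n\rceil$ suffice, while the multiples of $\log^*n$ do not.

**Proof of Theorem B(2).** Suppose the condition fails. For each $k$ there are then $a,p$ such that $S$ is $p$-periodic on $[a,n]$, where $n=\exp_{k+1}(p)\,a$. The modulus $p$ and the form $x$ show that $([n],S)$ is $(p,a)$-semilinear. Hence $\kappa_k([n],S)<n$.

Conversely, suppose the condition holds for $k$. Let $([n],S)$ be $(m,b)$-semilinear with modulus $p$. Put $R=\exp_k(m)$ and $a_j=(b+m)(2R)^j$ for $0\le j\le m$. Each interval $[a_j,Ra_j]$ contains a pair $x,x+p$ with exactly one member in $S$.

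These $m+1$ intervals are at distance at least $b+m$ from each other. By Lemma 4 they cannot all lie in $[n]$. Thus $n\le Ra_m\le\exp_{k'}(m)\,b$, with $k'$ depending only on $k$. So $\kappa_{k'}([n],S)=n$. In both directions, part 1 finishes the proof. ∎

We now state Luosto's theorem. Let $f_S(n)$ be the least $\ell$ such that, for some $1\le\omega\le\ell$, the set $S$ is $\omega$-periodic on $[\ell-\omega,\ n-\ell+\omega]$. Let $\omega_S(n)$ be the least such $\omega$ for $\ell=f_S(n)$.

**Theorem** (Luosto [8]; see [5, §2]). $\mathrm{FO}_\le(\mathsf C_S)$ defines $\mathsf I$ if and only if, for some constant $c$,

$$c\,f_S(n)\,\omega_S(n)^c\ge n\quad\text{for all }n.\tag{3}$$

**Proof of Theorem C.** Equicardinality is in $\mathrm{TC}^0$, which gives one direction.

Suppose $\mathrm{FO}_\le(\mathsf C_S)$ defines $\mathsf I$. It also defines the predicate $S$, by the formula $\mathsf C_Sy\,(y<x)$. So it contains $\mathrm{FOC}[S]$, and it suffices to derive the condition of Theorem B(2) from (3).

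Let $S$ be $p$-periodic on $[a,n]$, where $n=Ra$ and $R\ge8p$. Then $n\ge4(a+p)$. Write $f=f_S(n)$ and $\omega=\omega_S(n)$. By definition, $\omega\le f\le a+p$.

We claim that $\omega\le p$. Suppose not. The set $S$ is $\omega$-periodic on $J=[f-\omega,\ n-f+\omega]$. Given $x,x+p\in J$, choose $x'\equiv x\pmod\omega$ in $[a+p,\ 2(a+p))$. Both $x'$ and $x'+p$ lie in $J\cap[a,n]$, so

$$x\in S\iff x'\in S\iff x'+p\in S\iff x+p\in S.$$

Thus $S$ is $p$-periodic on $J\supseteq[f-p,\ n-f+p]$. This contradicts the minimality of $\omega$.

Now (3) gives $Ra\le c(a+p)p^c$, so $R\le2cp^{c+1}$. The condition of Theorem B(2) follows. This proves the equivalence and answers question 3 negatively.

The powers of two satisfy (3) [5, §2]. For the primes, let $n$ be large and suppose $f<n/8$. Then the primes are $\omega$-periodic on $[n/8,7n/8]$, and $\omega<n/8$. By Bertrand's postulate there is a prime $q\in(n/4,n/2]$. For some $0\le j\le\omega$, the number $q+j\omega$ is a proper multiple of $\omega+1$. Being composite, it must exceed $7n/8$, so $\omega^2>3n/8$. Hence $8f\omega^2\ge n$ for all large $n$, and (3) holds.

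Both quantifiers are expressible with counting, addition and multiplication. So both logics capture exactly $\mathrm{TC}^0$. ∎

## 7. Regular languages

By Theorem A, a word that does not define full multiplication has long periodic stretches. We pump these down until the word fits inside the arithmetic that it does define.

**Proof of Theorem D.** We have $\mathrm{MAJ}[<]=\mathrm{FOC}\subseteq\mathrm{TC}^0$. Conversely, let $L\subseteq\Sigma^+$ be a regular language in $\mathrm{TC}^0$, defined by an $\mathrm{FOC}[\times]$ sentence $\psi$. Choose $e\ge1$ such that $u^e$ and $u^{2e}$ are syntactically equivalent for $L$, for all words $u$.

*A definable compression.* Let $w$ have length $n$, and let $1\le p\le n$. Put

$$D=\{x<n:\ x<p\ \text{ or }\ w_x\ne w_{x-p}\}.$$

A *run* is a maximal interval $[s,t)$ of $[n]\setminus D$. There are at most $|D|$ runs.

Consider a run of length at least $p$. Let $u$ be the primitive root of $w[s,s+p)$, and let $q=|u|$. The run spells a prefix of $uuu\cdots$. A primitive word differs from all its nontrivial rotations. So the occurrences of $w[s,s+p)$ inside the run start exactly at

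$$s,\ s+q,\ \dots,\ s+rq,$$

for some $r$ with $t-(s+rq)<2p$. This set of occurrences is definable, and $r$ is obtained by counting it.

If $r\ge2e$, take $r'\in[e,2e)$ with $r'\equiv r\pmod e$, and delete the positions in $[s+r'q,\ s+rq)$. Both endpoints are definable from their ranks among the occurrences. The deletion replaces $u^r$ by $u^{r'}$.

Do this in every such run, and call the resulting subword $w_p$. Its set of positions is definable from $p$. Every run now has length at most $(2e+2)p$, so

$$w_p\in L\iff w\in L,\qquad |w_p|\le|D|\,\bigl(1+(2e+2)p\bigr).\tag{4}$$

*Some compression is short enough.* We claim that there is a $k$, depending only on $\Sigma$ and $e$, such that every $w$ has a $p$ with $|w_p|\le\kappa_k(w)$.

If $\kappa_k(w)=n$, take $p=n$. Otherwise $w$ is $(m,b)$-semilinear with $\exp_k(m)\,b=\kappa_k(w)<n$. Merge the charts of the letter predicates into one $(M,b)$-chart, where $M=|\Sigma|\,m^{|\Sigma|}$. Let $p\le M$ be its modulus. For large enough $k$ we have $p\le\exp_k(m)<n$.

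By the proof of Lemma 4, $|D|\le p+M(b+p)$. So (4) bounds $|w_p|$ by $b$ times a fixed polynomial in $m$. This is at most $\exp_k(m)\,b$ for large enough $k$, which proves the claim.

*The sentence.* Let $\nu$ be the multiplier from the proof of Theorem A(1) for this $k$. Consider the statement:

> For some $p$, the multiplier $\nu$ is complete up to $|w_p|$ and $w_p\models\psi$.

This is expressible in FOC. The length of $w_p$ and its $i$-th letter are definable by counting. We evaluate $\psi$ on the initial segment $[\,|w_p|\,]$ with these letters, using $\nu$ for multiplication. By (4) and the claim, the statement holds exactly when $w\in L$.

Finally, the word problem of $S_5$ is regular and is complete for $\mathrm{NC}^1$ under DLOGTIME reductions [1]. It lies in $\mathrm{TC}^0$, and hence in $\mathrm{MAJ}[<]$, exactly when $\mathrm{TC}^0=\mathrm{NC}^1$. ∎

## References

1. D. A. Mix Barrington, N. Immerman, H. Straubing. On uniformity within NC¹. *J. Comput. Syst. Sci.* 41 (1990), 274–306.
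2. C. Behle, A. Krebs. Regular languages in MAJ[<] with three variables. ECCC TR11-173, 2011.
3. C. Behle, A. Krebs, S. Reifferscheid. Non-solvable groups are not in FO+MOD+MÂJ₂[REG]. *LATA 2009*.
4. A. Bès. Expansions of MSO by cardinality relations. *Log. Methods Comput. Sci.* 9(4:18), 2013.
5. L. Hella, J. Kontinen, K. Luosto. Regular representations of uniform TC⁰. arXiv:2309.06926, 2023.
6. K.-J. Lange. Some results on majority quantifiers over words. *CCC 2004*.
7. C. Lautemann, P. McKenzie, T. Schwentick, H. Vollmer. The descriptive complexity approach to LOGCFL. *J. Comput. Syst. Sci.* 62 (2001).
8. K. Luosto. Equicardinality on linear orders. *LICS 2004*.
9. C. Michaux, R. Villemaire. Presburger arithmetic and recognizability of sets of natural numbers by automata: new proofs of Cobham's and Semenov's theorems. *Ann. Pure Appl. Logic* 77 (1996).
10. M. Nair. On Chebyshev-type inequalities for primes. *Amer. Math. Monthly* 89 (1982).
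11. M. Ruhl. Counting and addition cannot express deterministic transitive closure. *LICS 1999*.
12. N. Schweikardt. Arithmetic, first-order logic, and counting quantifiers. *ACM Trans. Comput. Log.* 6 (2005); arXiv:cs/0211022.
13. H. Straubing, D. Thérien, W. Thomas. Regular languages defined with generalized quantifiers. *Inform. and Comput.* 118 (1995).
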